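# On groups with indexed word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finitely generated group which satisfies a law and has indexed word problem is virtually nilpotent. In particular, the bounded Burnside problem has a positive answer for groups with indexed word problem. More strongly, if such a group is not virtually nilpotent, then the probability that independent random walks of length $n$ satisfy a given nontrivial word decays faster than every power of $n$. For groups satisfying a law, this reduces the conjecture that groups with indexed word problem are virtually free to the single group $\mathbb Z^2$.

## 1. Introduction

The word problem of a finitely generated group is the language of words in the generators that represent the identity. For several classes of languages it is known exactly which groups arise: regular languages give the finite groups [5], and context-free languages give the virtually free groups [10, 18].

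The next classical family is that of Aho's indexed languages [3], which are accepted by nondeterministic nested stack automata. It contains the context-free, EDT0L, ET0L and well-nested multiple context-free languages. The extra power is expected to give no new groups.

**Conjecture A.** *A finitely generated group has indexed word problem if and only if it is virtually free.*

In 1998 Gilman and Shapiro [12] described this question as already long open. They settled it for accessible groups and deterministic automata with limited erasing. Ciobanu, Elder and Ferov [8] conjectured the ET0L case, and that only finite groups have EDT0L word problem. Bishop, Elder, Evetts, Gallot and Levine [7] proved that a group with EDT0L word problem is torsion, leaving infinite torsion groups as the obstacle. Yuyama [22] used their work to show that the word problem of $\mathbb Z^3$ is not a well-nested multiple context-free language.

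Each of these theorems restricts the automaton or the grammar. Our results hold for arbitrary indexed grammars. Recall that $G$ *satisfies a law* if some nontrivial element of a free group vanishes under every substitution of elements of $G$.

**Theorem B.** *If a finitely generated group has indexed word problem and satisfies a law, then it is virtually nilpotent.*

**Corollary C.** *A finitely generated group of finite exponent has indexed word problem if and only if it is finite.*

This excludes the infinite free Burnside groups [2], all their infinite quotients, and the Tarski monsters of prime exponent [20]. Theorem B also excludes every solvable group of exponential growth. We deduce it from the following statement, in which a random word is uniformly distributed over a finite symmetric generating set containing the identity.

**Theorem D.** *Let $G$ be a finitely generated group with indexed word problem which is not virtually nilpotent. Let $w$ be a nontrivial element of the free group of rank $r$, and let $u_1,\dots,u_r$ be independent random words of length $n$. Then, for every $d$,*
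$$\max_{g\in G}\ \Pr\big(w(u_1,\dots,u_r)=g\big)=O(n^{-d}).$$

Theorem D applies to more groups than Theorem B, since a group can satisfy a law with high probability without satisfying any law [4, 13]. One step of its proof gives a further restriction.

**Theorem E.** *Let $G$ be a finitely generated group with indexed word problem. There is a constant $d$ such that, if $Y$ and $Z$ are subsets of the ball of radius $n\geq2$ and every element of $Y$ commutes with every element of $Z$, then $\min(|Y|,|Z|)\leq n^d$.*

It follows that no finitely generated branch group has indexed word problem. By contrast, many branch groups have indexed, and even ET0L, co-word problem [6, 16].

We do not prove Conjecture A in full. Our method does not decide the case of $\mathbb Z^2$, which is listed as open in [22]. It also does not reach lawless groups such as surface groups, or general torsion groups of unbounded exponent. Among groups satisfying a law, $\mathbb Z^2$ is the only case it leaves (Corollary 5.9).

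Several ideas come from earlier work. The pieces into which we cut a derivation tree were used by Hayashi [15] and Gilman [11]. Finding two interchangeable derivations by counting goes back to the interchange lemma of Ogden, Ross and Winklmann [19]. Lemma 5.4 uses the entropy method for Sidorenko-type inequalities [17]. The last step of Lemma 5.3 is a version of the familiar argument that many involutions force commutation (compare [4]).

Section 2 collects the facts we need about random words. Section 3 extracts an exchange property from an indexed grammar, and this is the only place where the grammar is used. Section 4 proves Theorem E, and Section 5 proves the remaining results.

### 1.1. High-level overview of the proof of Theorem D

Suppose that a random word $s$ satisfies a nondegenerate identity, with constants allowed, with probability at least $n^{-d}$. Choose one in which $s$ occurs as few times as possible. We glue many instances of this identity into a single *counterexample word*, consecutive instances sharing a window that slides along $s$.

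A derivation of this word contains a family of factors, called *holes*, which take at most $k$ values in $G$, where $k$ is the number of nonterminals. The long holes can be placed in only polynomially many ways, so we can exchange them with those of a second sample. Minimality then forces the holes to cover either all occurrences of a piece of $s$ or none of them. Because the window slides, passing from covered to uncovered instances requires holes with more than $k$ values, which is a contradiction.

This argument needs $s$ to occur at least three times. Two occurrences lead to commuting random elements, which we exclude first with a different word.

### 1.2. Notation

Throughout, $X$ is a finite symmetric generating set for $G$ containing a letter $e$ that represents the identity. The *value* of a word is the element it represents. We use the same symbol for both, and equations between words are read in $G$. A *loop* is a nonempty word with value $1$. We write $B(n)$ for the ball of radius $n$. A *random word* of length $\ell$ is uniform in $X^\ell$, so its inverse is again a random word.

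## 2. Random words in finitely generated groups

We use the following combination of Gromov's theorem [14], its refinement in [9], and Varopoulos' bound [21, Chapter VI].

**Theorem 2.1.** *Suppose that $G$ is not virtually nilpotent, and let $u$ be a random word of length $n$. For every $d$, we have $|B(n)|/n^d\to\infty$ and $\max_g\Pr(u=g)=O(n^{-d})$.*

To avoid passing repeatedly to subsequences, fix an arbitrary non-principal ultrafilter on $\mathbb N$. Every object may depend on $n$ unless it is called a constant, and every assertion is made for a set of $n$ in the ultrafilter. In particular, a choice among a constant number of options may be assumed independent of $n$.

**Definition 2.2.** A probability is *negligible* if it is at most $n^{-d}$ for every constant $d$, and *substantial* otherwise. An event is substantial if its probability is. A random element $Y$ of $G$ is

- *short* if it takes values in $B(An)$ for some constant $A$, and
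- *diffuse* if $\max_g\Pr(Y=g)$ is negligible.

A *block* is a random word whose length lies between $\delta n$ and $n/\delta$, for some constant $\delta>0$.

If $G$ is not virtually nilpotent, then blocks are diffuse by Theorem 2.1. We use three elementary facts.

**(P1)** A product of a constant number of substantial probabilities is substantial. If a substantial event is cut into polynomially many parts, then one part is substantial.

**(P2)** Let $\Omega$ be an event in a product space, and obtain $\omega'$ from $\omega$ by independently resampling a fixed set of coordinates. Then $\Pr(\omega,\omega'\in\Omega)\geq\Pr(\Omega)^2$, by Cauchy–Schwarz.

**(P3)** An element that is diffuse conditionally on every value of another random variable is diffuse: take the worst value for each $n$. In particular, $CYC'$ is diffuse if $Y$ is diffuse and independent of $(C,C')$. A diffuse element stays diffuse after conditioning on a substantial event.

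**Definition 2.3.** For $c\in G$, let $\rho_\ell(c)$ be the probability that $c$ commutes with a random word of length $2\ell$. A short element $C$, which may or may not be random, is *generic* if $\mathbb E\,\rho_n(C)$ is negligible.

**Lemma 2.4.** *If $c$ is non-random and generic and $s$ is a block, then $scs^{-1}$ and $s^{-1}cs$ are diffuse.*

*Proof.* Let $s$ have length $\ell$. Comparing two independent copies of $s$ gives
$$\rho_\ell(c)=\sum_g\Pr(scs^{-1}=g)^2 .$$
This is non-increasing in $\ell$, because averaging over conjugation by $X$ is a contraction of $\ell^2(G)$. Also $\rho_{j\ell}(c)\geq\rho_\ell(c)^j$, because the centraliser of $c$ is a subgroup. Choosing a constant $j$ with $j\ell\geq n$, we obtain
$$\max_g\Pr(scs^{-1}=g)^{2j}\leq\rho_\ell(c)^j\leq\rho_{j\ell}(c)\leq\rho_n(c).$$
Finally, $s^{-1}$ has the same distribution as $s$. ∎

## 3. Indexed languages and frames

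We use indexed grammars in the normal form of [3, Theorem 4.5], as stated in [11].

**Definition 3.1.** An *indexed grammar* has finite sets of nonterminals, stack symbols and productions. Each node of a derivation tree has a label $A\sigma$, where $A$ is a nonterminal and $\sigma$ is a word of stack symbols. The root carries the start symbol and the empty stack. The productions are of four kinds.

1. A *split* $A\to A'A''$ gives a node $A\sigma$ the children $A'\sigma$ and $A''\sigma$.
2. A *push* $A\to A'f$ gives a node $A\sigma$ the child $A'f\sigma$.
3. A *pop* $Af\to A'$ gives a node $Af\sigma$ the child $A'\sigma$.
4. A production $A\to x$ makes a node $A\sigma$ a leaf that outputs the letter $x$.

The grammar generates the words read along the leaves of its derivation trees.

Indexed languages are closed under inverse homomorphisms [3]. Having indexed word problem is therefore independent of $X$, and passes to finitely generated subgroups. For the rest of the paper, we fix an indexed grammar with $k$ nonterminals that generates the loops of $G$.

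**Definition 3.2.** Let $v$ be a node labelled $A\sigma$ in a derivation tree of a loop $\gamma$. Follow each branch down from $v$, and stop at the first node, possibly $v$ itself, that pops a symbol of $\sigma$. Such a node has a label $A'\sigma$. The interval of positions of $\gamma$ derived from it is an *inner hole* of $v$, of *type* $A'$. The positions not derived from $v$ form the *outer hole* of $v$.

The holes of $v$ are disjoint. Since a split copies the stack, there is no bound on their number.

**Lemma 3.3.**

1. *Inner holes of $v$ that have the same type have the same value.*
2. *Let $v'$ be a node with the same nonterminal as $v$ in a derivation tree of a loop $\gamma'$. In the factor of $\gamma$ derived from $v$, replace each inner hole by the contents of some inner hole of $v'$ of the same type. Substituting the result for the factor of $\gamma'$ derived from $v'$ gives a loop.*

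*Proof.* Two holes of the same type come from nodes with the same label. Replacing one subtree by the other gives another loop, and (1) follows by cancellation in $G$.

The part of the tree between $v$ and its inner holes never inspects $\sigma$. It therefore remains valid when $\sigma$ is replaced by the stack of $v'$. Grafting this part at $v'$, and completing it with the chosen subtrees, proves (2). ∎

Suppose that at least two positions of $\gamma$ are *marked*. The *weight* of a set of positions is the proportion of the marked positions that it contains.

**Lemma 3.4.** *Let $K\geq1$ and $\lambda=1/(2K+3)$. There is a node whose $K$ heaviest holes have total weight between $\lambda$ and $1-\lambda$.*

*Proof.* Write $\varphi(v)$ for this total weight, and $o(v)$ for the weight of the outer hole. At the root $\varphi=0$. Choose a deepest node $v$ with $\varphi(v)<\lambda$, and let $\sigma$ be its stack. It suffices to find a proper descendant $u$ with $\varphi(u)\leq1-\lambda$.

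The node $v$ is not a leaf and does not pop, as either would give a hole of weight at least $1/2$. Note that $o(v)<\lambda$. If a descendant $u$ has stack $\sigma$ and is reached without popping a symbol of $\sigma$, then its inner holes are inner holes of $v$, and so
$$\varphi(u)\leq o(u)+\lambda. \tag{3.1}$$

*Case 1: $v$ splits.* One child $u$ has $o(u)\leq(1+\lambda)/2$. By (3.1), $\varphi(u)\leq(1+3\lambda)/2\leq1-\lambda$.

*Case 2: $v$ pushes.* Let $v'$ be its child. If every inner hole of $v'$ has weight less than $2\lambda$, then $\varphi(v')\leq\lambda+2K\lambda\leq1-\lambda$. Otherwise, take an inner hole of $v'$ of weight at least $2\lambda$, and let $u$ be the child of the corresponding popping node. Then $u$ has stack $\sigma$ and $o(u)\leq1-2\lambda$, so (3.1) applies. ∎

We now apply these lemmas to random loops.

**Proposition 3.5.** *Let $\gamma(\omega)$ be a word depending on a point $\omega$ of a finite probability space, whose length is $O(n)$ and does not depend on $\omega$. Suppose that it is a loop on a substantial event $\Omega_0$. Fix a constant $K$, let $\lambda=1/(2K+3)$, and fix at least two marked positions. Let $\tau\geq\delta n$, for a constant $\delta>0$, be such that every interval of length less than $\tau$ has weight less than $\lambda/K$.*

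*Then there are a substantial event $\Omega\subseteq\Omega_0$ and the following data, called a* frame*, which do not depend on $\omega$:*

- *boundedly many disjoint* holes*, namely an outer hole, which is the complement of an interval, and inner holes, which are intervals of length at least $\tau$, each having one of $k$ types;*
- *at most $k$* frozen intervals*, each of length less than $\tau$.*

*They have the following properties.*

**(F1)** *For $\omega\in\Omega$, inner holes of the same type have the same value in $\gamma(\omega)$.*

**(F2)** *Suppose that $\omega,\omega'\in\Omega$ and that $\gamma(\omega)$ and $\gamma(\omega')$ agree on the frozen intervals. Then the word that agrees with $\gamma(\omega')$ on the holes, and with $\gamma(\omega)$ elsewhere, is a loop.*

**(F3)** *Any $K$ holes have total weight at most $1-\lambda$, and some hole has weight at least $\lambda/K$.*

*Proof.* For each $\omega\in\Omega_0$, choose a derivation tree and a node as in Lemma 3.4. Record the nonterminal of the node, its outer hole, and the positions and types of its inner holes of length at least $\tau$. For each type that has a shorter hole, also record the position of one such hole, and call it frozen.

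Only boundedly many intervals are recorded, so there are polynomially many possible records. By (P1), the record is constant on a substantial event $\Omega$. The holes of the frame are the outer hole and the long inner holes.

Property (F1) is Lemma 3.3(1). Property (F3) follows from Lemma 3.4, since the heaviest hole has weight at least $\lambda/K$ and so belongs to the frame.

For (F2), apply Lemma 3.3(2) to $\gamma(\omega)$ and $\gamma(\omega')$. Fill each long hole with the corresponding hole of $\gamma(\omega')$, and each short hole with the frozen interval of its type. A frozen interval reads the same in both words. By Lemma 3.3(1), it thus has the same value as the short hole it replaces. We may therefore restore the original contents of the short holes and still have a loop. ∎

From now on, "hole" means a hole of a frame. An interval is *covered* if it is contained in a hole.

## 4. Commuting elements

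**Proposition 4.1.** *If $Y$ and $Z$ are independent, short and diffuse, then the probability that they commute is negligible.*

*Proof.* Suppose that this probability $p$ is substantial. Choose $L\geq n$ with $L=O(n)$ such that every value of $Y$ or $Z$ lies in $B(L)$. Padding with $e$, fix a word of length exactly $L$ for each value. Put
$$K=3k+2,\qquad\lambda=\frac1{2K+3},\qquad D=2K+2+4k.$$
Choose a constant $R\geq6K/\lambda$, and then a constant $N$ so large that
$$\Big(1-\frac1R\Big)\Big(1-\frac{R(D+K+1)}N\Big)>1-\lambda. \tag{4.1}$$

*Step 1: the loop.* Take independent variables $x_{r,i}$ for $1\leq r<R$ and $1\leq i\leq N$, distributed as $Y$ when $r$ is odd and as $Z$ when $r$ is even. Put $x_{0,i}=x_{R,i}=e^L$, and let
$$\gamma=\prod_{r=1}^R\ \prod_{i=1}^N x_{r,i}\,x_{r-1,N+1-i}^{-1}.$$
This is the usual simulation of a queue by two stacks. We call the inner products *rows*, and the displayed factors of length $L$ *positive* and *negative slots*.

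The variables with odd $r$, read on their own, form a freely trivial word, and so do those with even $r$. Hence $\gamma$ is a loop whenever every odd variable commutes with every even one. If there are $a$ odd and $b$ even variables, two applications of Jensen's inequality show that this has probability at least $p^{ab}$.

Mark every position, and apply Proposition 3.5 with $\tau=3L$.

*Step 2: at most $K$ holes meet the first $R-1$ rows.* Let $H$ be an inner hole contained in these rows. It contains a positive slot, and we let $x$ be the variable in the last one. The next positive slot is not contained in $H$, and it precedes the slot $x^{-1}$. So $H$ contains $x$ once and is disjoint from the slot $x^{-1}$.

By (P3), another hole that misses the slot $x^{-1}$ has the same value as $H$ with negligible probability. By (F1), every other hole of the same type must therefore meet this slot, and at most two can do so. Thus at most $3k$ inner holes lie in the first $R-1$ rows. At most one further inner hole meets them, as may the outer hole. Together these holes form at most $K+1$ intervals.

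*Step 3: covering propagates.* Call a slot *bad* if it meets a frozen interval, or meets a hole without being contained in it. The first $R-1$ rows contain at most $D$ bad slots.

Suppose that neither slot of a variable $x$ is bad, and that exactly one is covered. Resample $x$ to get $x'$. By (P2) and (F2), with substantial probability $\gamma$ is a loop and remains one when $x$ is changed to $x'$ in just one slot. This forces $x=x'$, which is impossible as $x$ is diffuse. So both slots are covered or neither is.

Let $\theta_r^+$ and $\theta_r^-$ count the covered positive and negative slots in row $r$. By the previous paragraph, and because positive and negative slots alternate,
$$|\theta_r^+-\theta_{r+1}^-|\leq D\quad(r\leq R-2),\qquad|\theta_r^+-\theta_r^-|\leq K+1\quad(r\leq R-1).$$
By (F3), some hole contains an interval of weight at least $\lambda/(2K)\geq3/R$, and hence contains one of the first $R-1$ rows. It follows that $\theta_r^\pm\geq N-R(D+K+1)$ for every $r\leq R-1$. By (4.1), the holes of Step 2 have total weight greater than $1-\lambda$, contradicting (F3). ∎

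Taking $Z$ to be a random word of length $2n$ gives the form of this result that we use in Section 5.

**Corollary 4.2.** *If $G$ is not virtually nilpotent, then every short diffuse element is generic.*

*Proof of Theorem E.* Otherwise there are $n_1<n_2<\cdots$ and commuting subsets $Y_d,Z_d\subseteq B(n_d)$, each with more than $n_d^{\,d}$ elements. Choose an ultrafilter containing $\{n_1,n_2,\dots\}$. Uniform elements of these subsets then contradict Proposition 4.1. ∎

**Corollary 4.3.** *If two finitely generated subgroups of $G$ commute, then one of them is virtually nilpotent. In particular, $G$ is not a branch group.*

*Proof.* The first statement follows from Theorem E and the growth bound in Theorem 2.1.

In a finitely generated branch group, the rigid stabilisers of the first-level vertices are conjugate, there are at least two of them, and their direct product has finite index. They are therefore finitely generated. They are not virtually nilpotent, since branch groups satisfy no law [1]. ∎

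## 5. Proof of the main theorem

In Sections 5.1–5.6 we assume that $G$ is not virtually nilpotent.

### 5.1. Admissible words

We prove a statement about words in one variable with coefficients. Some condition on the coefficients is needed, to rule out words such as $ss^{-1}$.

**Definition 5.1.** Let $s$ be a block, and let $m\geq1$ be a constant. Consider
$$W=C_0\,s^{\varepsilon_1}C_1\,s^{\varepsilon_2}\cdots s^{\varepsilon_m}C_m,\qquad\varepsilon_i\in\{1,-1\},$$
where the $C_i$ are short and the tuple $(C_0,\dots,C_m)$ is independent of $s$. We call $W$ an *admissible word of degree $m$* if $C_i$ is generic whenever $1\leq i<m$ and $\varepsilon_i\neq\varepsilon_{i+1}$.

**Proposition 5.2.** *Every admissible word is diffuse.*

For degree $1$ this follows from Theorem 2.1 and (P3). Suppose for contradiction that it fails, and let $m\geq2$ be the least degree of an admissible word that is not diffuse.

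### 5.2. Reduction to a cyclic identity

**Lemma 5.3.** *There are a block $s$, signs $\varepsilon_i$ and non-random short elements $c_i$ such that*
$$s^{\varepsilon_1}c_1\,s^{\varepsilon_2}c_2\cdots s^{\varepsilon_m}c_m=1 \tag{5.1}$$
*holds with substantial probability, and $c_i$ is generic whenever $\varepsilon_i\neq\varepsilon_{i+1}$, with indices read modulo $m$. Moreover, $m\geq3$.*

*Proof.* *Step 1: fixing the coefficients.* Let $W$ be admissible of degree $m$, with $p=\Pr(W=g)$ substantial. With probability at least $p/2$, the coefficients are such that $W=g$ has conditional probability at least $p/2$. Among these tuples choose one minimising $\sum\rho_n(C_i)$, summed over the $i<m$ with $\varepsilon_i\neq\varepsilon_{i+1}$. The minimum is at most $(2/p)\sum\mathbb E\,\rho_n(C_i)$, which is negligible.

Absorbing $C_0$ and $g$ into the last coefficient gives a substantial event $E$ of the form (5.1). It has the required genericity, except possibly at $i=m$.

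*Step 2: the last coefficient.* There is nothing to do if $\varepsilon_m=\varepsilon_1$. Otherwise, replacing $s$ by $s^{-1}$ if necessary, we have $\varepsilon_m=1$ and $\varepsilon_1=-1$. Then $m\geq3$, since $s^{-1}c_1s$ is diffuse by Lemma 2.4.

Cut $s$ into two blocks, $s=tr$. Let $\mathcal R$ be the substantial event that $r$ satisfies $\Pr(E\mid r)\geq\Pr(E)/2$. We claim that $rc_mr^{-1}$ is diffuse conditionally on $\mathcal R$. If not, there is an $h$ such that $E$ and $rc_mr^{-1}=h$ hold together with substantial probability. On this event,
$$t^{-1}c_1\,s^{\varepsilon_2}c_2\cdots s^{\varepsilon_{m-1}}c_{m-1}\,t=h^{-1}.$$
The left side has degree $m-2$ as a word in $r$. Its coefficients between opposite signs are of the form $c_i$ or $t^{-1}c_it$, with $c_i$ generic. It is thus admissible by Lemma 2.4 and Corollary 4.2. This contradicts the minimality of $m$, and proves the claim.

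Now regard (5.1) as a cyclic word in $t$. Its coefficients between opposite signs are $c_i$ with $i<m$, or $rc_ir^{-1}$. Conditionally on $\mathcal R$, all of them are generic, by the claim, Lemma 2.4, (P3) and Corollary 4.2. Fix a value of $r$ in $\mathcal R$ minimising the sum of $\rho_n$ over these coefficients. This gives the required identity in the block $t$.

*Step 3: $m\neq2$.* If $m=2$, then the signs agree by Lemma 2.4. We may assume that both are positive, so that (5.1) reads $(sc_1)^2=h$ with $h=c_2^{-1}c_1$.

Cut $s$ into blocks, $s=xy$, and take independent copies $x'$ and $y'$. Applying (P2) twice, with substantial probability all of $xy$, $x'y$, $xy'$ and $x'y'$ are solutions. Put $a=xyc_1$, $b=xy'c_1$ and $g=x'x^{-1}$. Then $(ga)^2=a^2$ and $(gb)^2=b^2$, so both $a$ and $b$ conjugate $g$ to $g^{-1}$. Hence $ab^{-1}=xyy'^{-1}x^{-1}$ commutes with $g$. Equivalently, the independent blocks $yy'^{-1}$ and $x^{-1}x'$ commute. This contradicts Proposition 4.1. ∎

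### 5.3. Counterexample word

Let $\ell$ be the length of $s$ in Lemma 5.3, and let $E\subseteq X^\ell$ be the set of solutions of (5.1). Fix words of length $O(n)$ for the $c_i$. Define the constants
$$K=2mk+2,\quad\lambda=\frac1{2K+3},\quad T=2K+k+3,\quad J=\frac{5K+2k+3}\lambda,\quad U=J+T-1.$$

Divide the positions $1,\dots,\ell$ into consecutive intervals of nearly equal length, called *units* and numbered $0,1,\dots,U$. For $1\leq j<J$, let $I_j$ be the union of the units $j,\dots,j+T-1$.

Choose a random word $s_1$ of length $\ell$, and obtain $s_{j+1}$ from $s_j$ by resampling every letter outside $I_j$. The letters drawn in this way are the independent coordinates of $\omega$. Units $0$ and $U$ are drawn afresh for each $j$. For $1\leq u<U$, unit $u$ is common to the words $s_j$ with $j$ in
$$\mathcal W_u=\{u-T+1,\dots,u+1\}\cap\{1,\dots,J\},$$
and the other $s_j$ are independent of this common unit.

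**Lemma 5.4.** *The event $\Omega_0$ that $s_1,\dots,s_J\in E$ is substantial.*

*Proof.* Consider a second distribution. Choose $s_1$ uniformly in $E$, and choose $s_{j+1}$ uniformly among the elements of $E$ that agree with $s_j$ on $I_j$. Each $s_j$ is then uniform in $E$. By the chain rule, the entropy of $(s_1,\dots,s_J)$ is at least $J\log|E|-\sum_j|I_j|\log|X|$.

This distribution is supported on $\Omega_0$, so $|\Omega_0|\geq|E|^J|X|^{-\sum|I_j|}$. The whole space has $|X|^{J\ell-\sum|I_j|}$ points. Hence $\Pr(\Omega_0)\geq(|E|/|X|^\ell)^J$. ∎

The $j$th *cell* is the cyclic word
$$\Pi_j=s_j^{\varepsilon_1}c_1\cdots s_j^{\varepsilon_m}c_m,$$
and its $i$th *side* is the factor $s_j^{\varepsilon_i}$. Put $\iota(j)=1$ for odd $j$, and $\iota(j)=2$ for even $j$. For $j<J$, the *neck* $\nu_j$ is the part of side $\iota(j)$ of $\Pi_j$ that comes from $I_j$. The same word appears on side $\iota(j)$ of $\Pi_{j+1}$, so we may write $\Pi_{j+1}=\nu_j\eta_{j+1}$ cyclically.

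**Definition 5.5.** Start with the word $\Pi_1$. For $j=1,\dots,J-1$ in turn, replace the neck $\nu_j^{\pm1}$ of cell $j$ by $\eta_{j+1}^{\mp1}$. The result is the *counterexample word* $\gamma$.

This is well defined because $\nu_{j+1}$ and $\nu_j$ lie on different sides of $\Pi_{j+1}$. Geometrically, $\gamma$ is the boundary of a chain of $J$ cells glued along their necks.

The cells $j,\dots,J$ contribute an interval $\Gamma_j$ of $\gamma$, and $\gamma=\Gamma_1\supset\Gamma_2\supset\dots\supset\Gamma_J$. On $\Omega_0$, the interval $\Gamma_{j+1}$ has the same value as the neck that it replaced, and $\gamma$ is a loop.

Since $m\geq3$, each cell has a third side. It carries no neck, so it is an interval of $\gamma$. Mark the positions on the third sides, so that each has weight $1/J$. Apply Proposition 3.5 with $\tau=\lfloor\ell/(10k(U+1))\rfloor$, and fix the resulting frame and event $\Omega$.

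### 5.4. Test blocks

In the middle third of a unit, we choose a block with the following property:

> every occurrence of the block in $\gamma$ is disjoint from the frozen intervals, and is contained in or disjoint from each hole.

This is possible because the frozen intervals forbid at most $k\tau$ positions of the unit, which is less than half of its middle third. The endpoints of the holes and frozen intervals cut the remainder into boundedly many intervals, and we take the longest.

Let $p_j$ and $q_j$ be such blocks in units $0$ and $U$ of $s_j$. For $1\leq u<U$, let $z_u$ be such a block in the unit $u$ common to the cells in $\mathcal W_u$. Write
$$s_j=a_j\,p_j\,y_j\,q_j\,b_j.$$
Then $a_j,p_j,q_j,b_j$ are blocks that occur only in cell $j$. We call the copy of $y_j^{\pm1}$ on a side the *middle* of that side. The necks and the occurrences of the $z_u$ all lie in middles. In the next lemma we omit the index $j$.

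**Lemma 5.6.** *In a cell, replace $y$ on side $i$ by a non-random short element $y^{(i)}$, for each $i$. Let $V$ be a factor of the resulting cyclic word that begins and ends with an occurrence of $p^{\pm1}$ or $q^{\pm1}$, and contains fewer than $2m$ such occurrences. If $C$ and $C'$ are short and depend only on $a$ and $b$, then $CV^{\pm1}C'$ is diffuse.*

*Proof.* One of $p$ and $q$ occurs in $V$ at least once and at most $m-1$ times. Indeed, if both occur, take the rarer. If only one occurs, then it occurs at most twice, and $m\geq3$. Suppose that it is $q$, the other case being symmetric.

Consecutive occurrences of $q$ lie on consecutive sides $i$ and $i+1$. If their signs differ, then the coefficient between them is
$$b\,c_i\,b^{-1}\qquad\text{or}\qquad(y^{(i)})^{-1}\,(ap)^{-1}c_i\,(ap)\,y^{(i+1)},$$
with $c_i$ generic. This coefficient is diffuse by Lemma 2.4, and so generic by Corollary 4.2. Thus $CV^{\pm1}C'$ is an admissible word in $q$ of degree less than $m$. ∎

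By (P3), the lemma also applies when the middles are random but independent of $a,p,q,b$. In particular, in that situation:

$(*)$ *a factor running from the middle of one side to the middle of a different side is diffuse.*

### 5.5. Covering a test block

**Lemma 5.7.** *For each $u$, either every occurrence of $z_u$ in $\gamma$ is covered or none is.*

*Proof.* Write $z=z_u$ and $\mathcal W_u=\{j_0,\dots,j_1\}$. Obtain $\omega'$ from $\omega$ by resampling $z$, and call the new block $z'$. By (P2), the event $\mathcal F$ that $\omega,\omega'\in\Omega$ is substantial.

Let $\gamma^*$ be $\gamma(\omega)$ with $z'$ in place of $z$ at the covered occurrences. On $\mathcal F$, the word $\gamma^*$ is a loop by (F2), and every cell is a loop for both $\omega$ and $\omega'$.

We show, by downward induction on $j$ from $j_1$ to $j_0$, that the occurrences in $\Gamma_j$ are all covered or all uncovered.

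If $j<J$, then by induction $\Gamma_{j+1}$ reads the same in $\gamma^*$ as in $\gamma(\omega)$ or in $\gamma(\omega')$. For $j=j_1$ this holds because $\Gamma_{j+1}$ contains no occurrence. On $\mathcal F$ we may therefore replace $\Gamma_{j+1}$ by the neck $\nu_j^{\pm1}$, written with $z$ or with $z'$ accordingly.

After this replacement, each side of cell $j$ carries one of $z$ and $z'$. The only exception is side $\iota(j-1)$ when $j>j_0$, where the occurrence lies in the neck $\nu_{j-1}$. We must show that $z$ and $z'$ do not both appear. Suppose that they do, and let $\zeta$ be one that appears no more often than the other.

*Case 1: $j=j_0$.* The part of $\gamma^*$ outside $\Gamma_j$ contains no occurrence of $z$ or $z'$. So, on $\mathcal F$, the interval $\Gamma_j$ has the same value as in $\gamma(\omega)$. Hence $\Pi_j$, with $z$ and $z'$ distributed over its sides as above, has value $1$.

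As a word in $\zeta$, it has degree at most $m/2$. The coefficients between consecutive occurrences of $\zeta$ are diffuse by $(*)$, and so generic by Corollary 4.2. The word is therefore admissible of degree less than $m$, and hence diffuse. This contradicts the fact that $\mathcal F$ is substantial.

*Case 2: $j>j_0$.* Let $\eta$ be the word $\eta_j$, with $z$ and $z'$ distributed as above. It contains $m-1$ occurrences in total, so $\zeta$ occurs at most $(m-1)/2$ times. On $\mathcal F$, the value of $\eta$ is determined by the part of $\gamma^*$ outside $\Gamma_j$, which does not involve $a_j,p_j,q_j,b_j$.

Resample these four blocks to turn $\eta$ into $\tilde\eta$. By (P2), we have $\eta\tilde\eta^{-1}=1$ with substantial probability.

As a word in $\zeta$, the product $\eta\tilde\eta^{-1}$ has degree at most $m-1$. Consider the coefficients between consecutive occurrences of $\zeta$. Those within $\eta$ or $\tilde\eta^{-1}$ are diffuse by $(*)$. The remaining one is $V\tilde V^{-1}$, where $V$ runs from the last $\zeta$ in $\eta$ to the end of $\eta$, and $\tilde V$ is the corresponding factor of $\tilde\eta$. The end of $\eta$ lies in the middle of side $\iota(j-1)$, which carries no $\zeta$. So $V\tilde V^{-1}$ is also diffuse, by $(*)$ and (P3).

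By Corollary 4.2, the word $\eta\tilde\eta^{-1}$ is admissible of degree less than $m$, and hence diffuse. This is again a contradiction. ∎

### 5.6. Counting types

Call a hole *big* if it is the outer hole, or contains an occurrence of some $p_j$ or $q_j$.

**Lemma 5.8.** *There are at most $K$ big holes.*

*Proof.* Suppose that an inner hole contains all $2m$ occurrences of $p_j$ and $q_j$, for some $j$. If $j<J$, then it contains $\Gamma_{j+1}$, which lies between two of them. In every case it contains all occurrences of $p_J$ and $q_J$. So there is at most one such hole.

Any other big inner hole $H$ contains some, but not all, of the occurrences of $p_j$ and $q_j$, for some $j$. These are consecutive in the cell. Let $H'$ be an inner hole containing no occurrence of $p_j$ or $q_j$.

Condition on all coordinates other than $a_j,p_j,q_j,b_j$, and regard $\Gamma_{j+1}$ as part of the middle of a side. Then $HH'^{-1}$ has the form considered in Lemma 5.6, so it is diffuse. By (F1), the holes $H$ and $H'$ have different types.

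Thus every hole of the same type as $H$ contains one of the $2m$ occurrences, and there are at most $2m$ such holes. Including the outer hole, there are at most $2mk+2=K$ big holes. ∎

*Proof of Proposition 5.2.* Call a cell *full* if its third side is contained in a big hole, *empty* if its third side is disjoint from every big hole, and *mixed* otherwise. By Lemma 5.8, the big holes form at most $K+1$ intervals, so at most $2K+2$ cells are mixed.

By (F3), some hole has weight at least $\lambda/K\geq5/J$. It contains a whole third side, and is therefore big. So there is a full cell $j^*$. Also by (F3), the big holes have total weight at most $1-\lambda$. So at least $\lambda J-2K-2\geq2k+1$ cells are empty, and at least $k+1$ of them lie on the same side of $j^*$.

*Case 1: at least $k+1$ empty cells come after $j^*$.* Let $j$ be one of the first $k+1$ of them, and let $j'$ be the last full cell before $j$. Between $j'$ and $j$ there are at most $2K+2$ mixed cells and at most $k$ empty cells. Hence $j-j'\leq T$, and both $j'$ and $j$ belong to $\mathcal W_{j-1}$.

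The occurrence of $z_{j-1}$ on the third side of cell $j'$ is covered. By Lemma 5.7, its occurrence on the third side of cell $j$ lies in some hole $H_j$. As cell $j$ is empty, $H_j$ is not big. It is therefore an inner hole lying between $p_j$ and $q_j$ on this side. So it reads a factor of $s_j^{\pm1}$, and contains $z_{j-1}$ exactly once.

If $j''>j$ is another of these $k+1$ cells, then $j''\notin\mathcal W_{j-1}$, so $H_{j''}$ is independent of $z_{j-1}$. Since $z_{j-1}$ is diffuse, $H_j$ and $H_{j''}$ have the same value with negligible probability. By (F1) their types differ. We have found $k+1$ different types, which is impossible.

*Case 2: at least $k+1$ empty cells come before $j^*$.* Use the last $k+1$ of them, and argue in the same way with $z_{j+T-1}$ in place of $z_{j-1}$. Here $\mathcal W_{j+T-1}=\{j,\dots,j+T\}\cap\{1,\dots,J\}$ contains the next full cell, and contains no cell before $j$.

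Both cases are contradictory, so every admissible word is diffuse. ∎

### 5.7. Main result

*Proof of Theorem D.* We show, by induction on the length of the reduced word $w$, that $w(u_1,\dots,u_r)$ is diffuse. Choose a variable $x$ that occurs in $w$, and write
$$w=w_0\,x^{\varepsilon_1}w_1\cdots x^{\varepsilon_m}w_m,$$
where the $w_i$ do not involve $x$. If $1\leq i<m$ and $\varepsilon_i\neq\varepsilon_{i+1}$, then $w_i$ is a nonempty reduced word shorter than $w$. Its value is diffuse by induction, and so generic by Corollary 4.2. Thus $w(u_1,\dots,u_r)$ is admissible, and it is diffuse by Proposition 5.2.

If the bound in the theorem failed for some $d$, then the maximal probability would exceed $n^{-d}$ for infinitely many $n$. This contradicts the above for any non-principal ultrafilter containing that set of $n$. ∎

### 5.8. Corollaries

*Proof of Theorem B and Corollary C.* A law holds with probability $1$, so Theorem B follows from Theorem D. A finitely generated virtually nilpotent torsion group is finite, and finite groups have regular word problem. This gives Corollary C. ∎

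**Corollary 5.9.** *Conjecture A holds for all groups satisfying a law if and only if the word problem of $\mathbb Z^2$ is not indexed.*

*Proof.* One direction holds because $\mathbb Z^2$ satisfies a law and is not virtually free. For the other, a finitely generated virtually nilpotent group is either virtually cyclic or contains $\mathbb Z^2$. Since having indexed word problem passes to finitely generated subgroups, the result follows from Theorem B. ∎

## References

1. M. Abért, Group laws and free subgroups in topological groups, *Bull. London Math. Soc.* 37 (2005), 525–534.
2. S. I. Adian, *The Burnside Problem and Identities in Groups*, Springer, 1979.
3. A. V. Aho, Indexed grammars—an extension of context-free grammars, *J. Assoc. Comput. Mach.* 15 (1968), 647–671.
4. G. Amir, G. Blachar, M. Gerasimova and G. Kozma, Probabilistic laws on infinite groups, arXiv:2304.09144.
5. A. V. Anisimov, Group languages, *Cybernetics* 7 (1971), 594–601.
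6. A. Bishop and M. Elder, Bounded automata groups are co-ET0L, arXiv:1811.10157.
7. A. Bishop, M. Elder, A. Evetts, P. Gallot and A. Levine, On groups with EDT0L word problem, arXiv:2505.20057.
8. L. Ciobanu, M. Elder and M. Ferov, Applications of L systems to group theory, arXiv:1705.02809.
9. L. van den Dries and A. J. Wilkie, Gromov's theorem on groups of polynomial growth and elementary logic, *J. Algebra* 89 (1984), 349–374.
10. M. J. Dunwoody, The accessibility of finitely presented groups, *Invent. Math.* 81 (1985), 449–457.
11. R. H. Gilman, A shrinking lemma for indexed languages, *Theoret. Comput. Sci.* 163 (1996), 277–281.
12. R. Gilman and M. Shapiro, On groups whose word problem is solved by a nested stack automaton, arXiv:math/9812028.
13. G. Goffer and B. Greenfeld, Probabilistic Burnside groups, arXiv:2306.11204.
14. M. Gromov, Groups of polynomial growth and expanding maps, *Publ. Math. IHÉS* 53 (1981), 53–73.
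15. T. Hayashi, On derivation trees of indexed grammars: an extension of the uvwxy-theorem, *Publ. Res. Inst. Math. Sci.* 9 (1973), 61–92.
16. D. F. Holt and C. E. Röver, Groups with indexed co-word problem, *Internat. J. Algebra Comput.* 16 (2006), 985–1014.
17. J. L. X. Li and B. Szegedy, On the logarithmic calculus and Sidorenko's conjecture, arXiv:1107.1153.
18. D. E. Muller and P. E. Schupp, Groups, the theory of ends, and context-free languages, *J. Comput. System Sci.* 26 (1983), 295–310.
19. W. Ogden, R. J. Ross and K. Winklmann, An "interchange lemma" for context-free languages, *SIAM J. Comput.* 14 (1985), 410–415.
20. A. Yu. Ol'shanskii, *Geometry of Defining Relations in Groups*, Kluwer, 1991.
21. N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
22. T. Yuyama, On the Kanazawa–Salvati conjecture, arXiv:2609.13871.
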